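\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem*{Thm*}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newcommand{\uf}{\mathcal{UF}}
\newcommand{\C}{\mathcal C}
\newcommand{\T}{\mathcal T}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\Lext}{\mathsf{Lext}(\Set,\Set)}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cc}{\mathfrak c}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\title{Ultrafilters, lextensive functors and orderable categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which diagrams occur in Blass's category $\uf$ of ultrafilters, or dually among ultrapower functors. Call a category \emph{orderable} if its hom-sets carry linear orders which are strictly preserved by precomposition. We prove that a small category admits a faithful functor to $\uf$ just when it is orderable and has only identity endomorphisms, and that a small category with finite hom-sets is equivalent to a \emph{full} subcategory of $\uf$ just when it is orderable. In the latter case we find the exact conditions under which ultrafilters on a countable set suffice.

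An example with three objects shows that finiteness of the hom-sets cannot be omitted. It can be omitted on passing from ultrapowers to arbitrary lextensive endofunctors of $\Set$: the small full subcategories of these are precisely the opposites of the orderable categories. All results are theorems of ZFC.
\end{abstract}
\maketitle

\section{Introduction}

Ultrafilters are the objects of a category $\uf$, studied by Blass in~\cite{Blass}, whose arrows are the germs of functions carrying one ultrafilter to another. The Rudin--Keisler order records only whether such an arrow exists. In categorical logic, it is the arrows themselves that matter. Garner~\cite{Garner} showed that the finite-coproduct-preserving endofunctors of $\Set$ are equivalent to the functors $\uf\to\Set$, with the ultrapower functors as the representables. So the arrows of $\uf$ are the natural maps between ultrapowers, which are the simplest part of the structure of an ultracategory~\cite{Makkai,Lurie}. They are also the reindexing maps in the recent extensions of conceptual completeness to toposes with enough points~\cite{Saadia,GMT}.

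Which laws do these arrows obey? Two are classical: every arrow is epimorphic, and every endomorphism is an identity. The first has a strengthening which comes from the fact that an ultrapower of a linear order is a linear order. Namely, $\uf$ is \emph{orderable}: its hom-sets can be linearly ordered so that $g<g'$ implies $gf<g'f$. Our aim is to show that this completes the list. The main result, proved as Theorem~\ref{thm:main} below, is:

\begin{Thm*}
A small category admits a faithful functor to $\uf$ if and only if it is orderable and all its endomorphisms are identities. A small category with finite hom-sets is equivalent to a full subcategory of $\uf$ if and only if it is orderable.
\end{Thm*}

Thus any orderable category with finite hom-sets is realised by ultrapower functors having no natural transformations between them except the prescribed ones. For ultrafilters on a countable set there are two evident restrictions of size, since there are $2^\cc$ such ultrafilters and $\cc=2^{\aleph_0}$ functions. Theorem~\ref{thm:countable} shows that there are no others:

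\begin{Thm*}
A category with finite hom-sets is equivalent to a full subcategory of the category of ultrafilters on $\omega$ if and only if it is orderable and, up to isomorphism, it has at most $2^\cc$ objects, each with arrows to at most $\cc$ objects.
\end{Thm*}

The finiteness hypothesis is needed for fullness: Proposition~\ref{prop:counter} gives a countable category which has a faithful functor to $\uf$, but no fully faithful one. The obstruction disappears if we enlarge the ultrapowers to the category $\Lext$ of endofunctors preserving finite limits and finite coproducts. Here Theorem~\ref{thm:lext} gives a classification with no side conditions:

\begin{Thm*}
A small category $\C$ is orderable if and only if $\C^\op$ is equivalent to a full subcategory of $\Lext$.
\end{Thm*}

The earlier embedding theorems for $\uf$ known to us concern the Rudin--Keisler order. Kunen~\cite{Kunen} found incomparable ultrafilters in ZFC, and Simon~\cite{Simon}, extending work of Shelah and Rudin, found $2^\cc$ incomparable weak P-points. Blass~\cite{Blass} embedded $\mathcal P(\omega)$ using the continuum hypothesis, and Raghavan and Shelah~\cite{RS} embedded every order of size $\cc$ into the P-points using Martin's axiom. Poliakov and Saveliev~\cite{PS}, answering a question from~\cite{HvM}, embedded in ZFC the finite subsets of $2^\cc$ and the countable subsets of $\omega_1$. Partial orders are trivially orderable, and so fall under our second theorem. But our problem has two further aspects. We must make prescribed diagrams commute, and we must exclude unwanted arrows between ultrafilters that are already comparable. The nearest precedent for our third theorem is Schmerl's description~\cite{Schmerl} of the automorphism groups of models of arithmetic, which builds on Gaifman's~\cite{Gaifman}.

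The proofs combine three constructions, given in Section~\ref{sec:towers}. The first is of Ehrenfeucht--Mostowski type, and uses structural Ramsey theory as in~\cite{AH}; it makes diagrams commute, and provides \emph{markers} which single out the intended elements. The second codes $\cc$ elements by one, in such a way that each new small element is a limit of countably many old ones. The third makes a chosen element the only realisation of its type; here we follow~\cite{PS} in using Simon's ultrafilters as labels. Section~\ref{sec:main} deduces the three theorems.

\section{Background}

\subsection{Ultrafilters and lextensive functors}
We write $f(u)$ for the pushforward of an ultrafilter $u$ along a function $f$, identify points with principal ultrafilters, and give the set $\beta X$ of ultrafilters on $X$ its Stone topology. Thus $\lim_{i\to u}\nu_i$ consists of the sets which belong to $\nu_i$ for $u$-almost all $i$. An arrow $u\to v$ of $\uf$ is a function $f$ with $f(u)=v$, taken modulo equality $u$-almost everywhere. We write $\uf_X$ for the full subcategory on $\beta X$. We use the following two results.

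\begin{Thm}[\cite{Blass}]\label{thm:endo}
If $f(u)=u$, then $f$ is the identity $u$-almost everywhere.
\end{Thm}

\begin{Thm}[{\cite[\S3]{Garner}}]\label{thm:garner}
Let $F\colon\Set\to\Set$ preserve finite coproducts and let $u\in\beta X$. Natural transformations $(\text{--})^u\Rightarrow F$ correspond naturally to elements of $\bigcap_{U\in u}FU\subseteq FX$. In particular, $u\mapsto(\text{--})^u$ is a fully faithful functor $\uf^\op\to\Lext$.
\end{Thm}

\subsection{Models}
Let $H$ be the countable set of hereditarily finite sets, equipped with all finitary functions and relations. Fix an order $<$ of type $\omega$ on $H$ for which $p\in q$ implies $p<q$. By a \emph{model} we mean an elementary extension of $H$; maps of models are elementary embeddings. We regard finite tuples as single elements. The \emph{type} $\tp(x)\in\beta H$ of an element $x$ is the set of unary relations which it satisfies. The closure $\gen Y$ of a subset $Y$ under all functions is an elementary submodel. An element of an extension of $N$ is \emph{bounded in $N$} if it is less than some element of $N$.

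\begin{Lemma}\label{lem:models}
\begin{enumerate}[(i)]
\item Arrows $\tp(x)\to\tp(x')$ in $\uf$ correspond to realisations of $\tp(x')$ in $\gen x$, and so to maps of models $\gen{x'}\to\gen x$.
\item The category of models embeds fully faithfully in $\Lext$.
\end{enumerate}
\end{Lemma}
\begin{proof}
For (i), the element $h(x)$ has type $h(\tp(x))$, and it determines and is determined by the class of $h$ modulo $\tp(x)$. For (ii), a model $N$ is the directed union of its submodels $\gen x$. The colimit $F_N$ of the corresponding ultrapower functors is lextensive, and $F_NH=N$. By Theorem~\ref{thm:garner}, a transformation $F_N\Rightarrow F_{N'}$ is a compatible choice of realisations in $N'$ of the types of all $x\in N$. This is a map of models.
\end{proof}

\begin{Defn}
Let $N$ be a model, $d\in N$, and $(\nu_p)_{p\in H}$ a family in $\beta H$. We say $s$ is \emph{generic over $N$ for $\nu_d$} if, for all $n\in N$,
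\[
\tp(s,n)=\lim_{(p,q)\to\tp(d,n)}\ \lim_{p'\to\nu_p}(p',q).
\]
This specifies a complete type over $N$. We write $N[s]$ for the model generated by $N$ and a realisation of it.
\end{Defn}

Write $h(\nu,q)$ for the pushforward of $\nu$ along $h(\text{--},q)$.

\begin{Lemma}\label{lem:generic}
Let $x=h(s,n)\in N[s]$ with $n\in N$. Then $\tp(x)$ is the limit of the ultrafilters $h(\nu_p,q)$ as $(p,q)\to\tp(d,n)$. If almost all of them are principal, then $x\in\gen{d,n}$. Otherwise $x$ is not bounded in $N$.
\end{Lemma}
\begin{proof}
The first claim is immediate. If $h(\nu_p,q)$ is almost always a point $k(p,q)$, then $x=k(d,n)$. Otherwise it almost always contains every final segment of $H$, so that $x>n'$ for each $n'\in N$.
\end{proof}

\subsection{Weak P-points}
Let $H^*$ be the set of non-principal ultrafilters on $H$. A \emph{weak P-point} is a $w\in H^*$ which is not in the closure of any countable subset of $H^*\setminus\{w\}$. This property is invariant under isomorphism in $\uf$.

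\begin{Thm}[\cite{Simon}]\label{thm:simon}
There is a set of $2^\cc$ weak P-points with no arrow of $\uf$ between any two distinct members.
\end{Thm}

The next lemma is standard.

\begin{Lemma}\label{lem:weakP}
Let $L$ be the closure of a countable set of weak P-points. If $Y\subseteq H^*\setminus L$ is countable, then $\overline Y\cap L=\emptyset$. Hence, if the limit of a countable family $(\nu_i)$ along an ultrafilter lies in $L$, then either almost all $\nu_i$ are principal or almost all lie in $L$.
\end{Lemma}
\begin{proof}
Enumerate the weak P-points as $w_n$ and the members of $Y$ as $v_n$. Choose $X_n\in w_n$ belonging to no $v_k$, and $X'_n\in v_n$ belonging to no $w_k$. Then $\bigcup_n(X_n\setminus\bigcup_{k\leqslant n}X'_k)$ belongs to every $w_n$. It is disjoint from $X'_n\setminus\bigcup_{k<n}X_k$, and so belongs to no $v_n$.
\end{proof}

\subsection{Ordered structures}
\begin{Defn}
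A \emph{structure} is a set with a linear order $\prec$, a ternary relation $R$ and a partial binary operation $\cdot$, in which every finite subset lies in a finite subset closed under the operation. An \emph{embedding} is an injection which preserves and reflects $\prec$, $R$ and definedness of the operation, and preserves its values.
\end{Defn}

Two finite structures can be amalgamated over a common substructure without further identifications: take the union, impose no new instances of $R$ or of the operation, and extend the two orders. So the following is a case of the theorem of Evans, Hubi\v cka and Ne\v set\v ril that free amalgamation classes of structures with partial functions are Ramsey when freely ordered.

\begin{Thm}[{\cite[Theorem~1.3]{EHN}}]\label{thm:ramsey}
For finite structures $A,B$ and $k<\omega$, there is a finite structure $E$ with the following property. For any $k$-colouring of the embeddings $A\to E$, there is an embedding $e\colon B\to E$ such that all embeddings $A\to E$ factoring through $e$ have the same colour.
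\end{Thm}

We need this in the form of a fixed-point statement, in the spirit of~\cite{KPT}. Let $\mathrm{Emb}(A)$ be the set of all embeddings of $A$ into finite structures belonging to $H$.

\begin{Cor}\label{cor:ramsey}
There are ultrafilters $\mathcal U_A$ on $\mathrm{Emb}(A)$, for $A$ finite, such that restriction along any embedding $j\colon A\to B$ sends $\mathcal U_B$ to $\mathcal U_A$.
\end{Cor}
\begin{proof}
It is enough to consider structures belonging to $H$. By compactness, it is enough to meet finitely many requirements of the form ``$X\in j^*(\mathcal U_B)$ if and only if $X\in\mathcal U_A$''. Embed all the structures involved in one finite $B_0$. Repeated use of Theorem~\ref{thm:ramsey} gives $e\colon B_0\to E$ such that, for each requirement, the embeddings $A\to B_0\to E$ lie all inside or all outside $X$. Now take each $\mathcal U_A$ to be principal at such an embedding.
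\end{proof}

\section{Orderable categories}

\begin{Defn}
A category is \emph{orderable} if its hom-sets admit linear orders such that $g<g'$ implies $gf<g'f$ whenever the composites exist.
\end{Defn}

This property is invariant under equivalence and inherited by subcategories. It implies that every arrow is epimorphic.

\begin{Prop}\label{prop:necessary}
If $\C$ is small and there is a faithful functor $T\colon\C^\op\to\Lext$, then $\C$ is orderable. In particular, this holds if $\C$ has a faithful functor to $\uf$.
\end{Prop}
\begin{proof}
Lextensive functors preserve monomorphisms, so evaluation of $T$ at a sufficiently large set $X$ is still faithful. Order $X$ linearly. Transitivity is a statement about finite limits, and trichotomy is a coproduct decomposition of $X\times X$. So each $(Ta)X$ is linearly ordered, and by naturality each $(Tf)_X$ is strictly increasing. For each $b$, choose also a well-ordering of $(Tb)X$. Compare $g,g'\colon a\to b$ by comparing the values of $(Tg)_X$ and $(Tg')_X$ at the first point where they differ. Precomposing with $f$ in $\C$ postcomposes these functions with $(Tf)_X$, and so preserves the comparison. The last claim follows by Theorem~\ref{thm:garner}.
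\end{proof}

\begin{Ex}
Consider the category with arrows $f,f'\colon a\to b$ and $g,g'\colon b\to c$, and two distinct composites $gf=g'f'$ and $g'f=gf'$. All its arrows are epimorphic, and it has only identity endomorphisms. But $g<g'$ would give $gf<g'f=gf'<g'f'=gf$, and $g'<g$ fails symmetrically. So this diagram does not occur in $\uf$.
\end{Ex}

\section{Towers of models}\label{sec:towers}

\subsection{Markers}
We first turn structures into models. On the pairs $(E,a)$, where $E\in H$ is a finite structure and $a\in E$, define $\prec$, $R$ and $\cdot$ by those of $E$. They fail or are undefined on all other arguments. These relations and this partial operation on $H$ are then interpreted in every model.

\begin{Prop}\label{prop:markers}
There is a functor $A\mapsto N_0(A)$ from structures to models, with natural inclusions $A\subseteq N_0(A)$ and natural elements $m_\beta\in N_0(A)$ for $\beta<\omega_1$, called \emph{markers}, such that:
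\begin{enumerate}[(i)]
\item $N_0(A)$ is generated by $A$ and the markers, and induces on $A$ its given structure;
\item each $a\in A$ satisfies $a\in m_\beta$ for all $\beta$;
\item if $B\subseteq A$ is a substructure and $x\notin B$ lies in the submodel generated by $B$ and the markers, then $x\notin m_\beta$ for all sufficiently large $\beta<\omega_1$;
\item at most $\cc$ types are realised in all the models $N_0(A)$ together.
\end{enumerate}
\end{Prop}
\begin{proof}
For $\gamma\leqslant\omega_1$ and finite $A$, we define a complete type $P^\gamma_A$ in variables $(x_a)_{a\in A}$ and $(m_\beta)_{\beta<\gamma}$. These types will increase with $\gamma$ and be \emph{coherent}: $P^\gamma_B$ restricts to $P^\gamma_A$ along each embedding $A\to B$.

Let $P^0_A$ be the limit of the types of the tuples $((E,ea))_{a\in A}$, as $e\colon A\to E$ tends to $\mathcal U_A$. It says that the $x_a$ are distinct and form a copy of $A$. At limit ordinals take unions. Given $P^\gamma$, let $P_A^{\gamma+1}$ be the limit, as $e\colon A\to E$ tends to $\mathcal U_A$, of the type which $P^\gamma_E$ assigns to
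\[
(x_{ea})_{a\in A},\qquad (m_\beta)_{\beta<\gamma},\qquad m_\gamma:=\{x_b:b\in E\}.
\]
This extends $P^\gamma_A$ by coherence of $P^\gamma$, and is coherent by Corollary~\ref{cor:ramsey}. It says that each $x_a$ belongs to $m_\gamma$.

Now let $\tau$ be a term in the variables of $P^\gamma_A$. We claim that $P_A^{\gamma+1}$ contains the formula
\begin{equation}\label{eq:marker}
\tau\in m_\gamma\ \Longrightarrow\ \textstyle\bigvee_{a\in A}\tau=x_a.
\end{equation}
If not, then there are $e\colon A\to E$ and $b\in E\setminus e(A)$ such that $P^\gamma_E$ equates $x_b$ with $\tau$ evaluated along $e$. Amalgamate two copies of $E$ over $A$, so that $b$ has distinct images $b',b''$. By coherence, the type of the amalgam says that $x_{b'}=\tau=x_{b''}$, which is impossible.

For arbitrary $A$, let $N_0(A)$ be generated by a realisation of the union of the types $P^{\omega_1}_{A_0}$ over all finite substructures $A_0$. Coherence gives functoriality, and (i) and (ii) are clear. Every element is a term in finitely many markers and the elements of a finite substructure. So (iii) follows from~\eqref{eq:marker}, and (iv) follows by counting.
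\end{proof}

\subsection{Joins}
To obtain ultrafilters we need models with a single generator, and so a way of coding $\cc$ elements by one. We use the countable supports of regular open sets in a product, as in van Douwen's embeddings into $\beta\omega$ described in~\cite{HvM}.

Give $Z=H^\cc$ the product of the discrete topologies. This space is separable, so we may fix functions $g_i\colon H\to H$ for $i<\cc$ such that the points $(g_i(p))_{i<\cc}$ are dense in $Z$. Let $\mathbb B$ be the complete Boolean algebra of regular open subsets of $Z$. By the countable chain condition, each member of $\mathbb B$ depends on only countably many coordinates. By density and Sikorski's extension theorem, there is a Boolean homomorphism $\rho\colon\mathcal PH\to\mathbb B$ with $\rho(g_i^{-1}X)=\{\xi:\xi_i\in X\}$ for all $i$ and $X$.

For a finite partial function $\sigma$ from $\cc$ to $H$ and $U\in\mathbb B$, let $U_\sigma$ be the set of those $\xi$ which lie in $U$ after being overwritten by $\sigma$. The map $U\mapsto U_\sigma$ is an endomorphism of $\mathbb B$. If $U$ depends only on the coordinates in $S$, then $U_\sigma=U_{\sigma|S}$. Fix an ultrafilter $G$ on $\mathbb B$ and put
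\[
G_\sigma=\{U:U_\sigma\in G\},\qquad \gamma_\sigma=\rho^{-1}(G_\sigma)\in\beta H.
\]
Then $g_i(\gamma_\sigma)=\sigma(i)$ for each $i$ in the domain of $\sigma$.

We make two more choices. By separability, there is a countable set $\Delta$ of ultrafilters on $\mathbb B$ whose union is $\mathbb B\setminus\{0\}$. Also, let $D$ be an ultrafilter on the finite subsets of $\cc$ which contains $\{F:i\in F\}$ for each $i$. For countable $S\subseteq\cc$, write $D_S$ for the image of $D$ under $F\mapsto F\cap S$; this lives on a countable set.

\begin{Defn}
Let $\T\subseteq\beta H$ consist of the types realised in the models $N_0(A)$, together with all images in $\beta H$ of the ultrafilters $\gamma_\sigma$, $D_S$ and $\rho^{-1}(G')$ for $G'\in\Delta$. Note that $|\T|\leqslant\cc$.
\end{Defn}

\begin{Lemma}\label{lem:support}
For each $h\colon H\to H$ there are countable sets $S\subseteq\cc$ and $Y\subseteq\T\cap H^*$ such that, for every $\sigma$, either
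\begin{enumerate}[(i)]
\item $h(\gamma_\sigma)$ and $h(\gamma_{\sigma|S})$ are principal and equal; or
\item both are non-principal, and $h(\gamma_\sigma)\in\overline Y$.
\end{enumerate}
The same then holds for any larger $S$ and $Y$.
\end{Lemma}
\begin{proof}
Put $U^p=\rho(h^{-1}\{p\})$ and $U=\bigvee_pU^p$, and choose a countable $S$ on which all the $U^p$ depend. Let $Y$ consist of the non-principal ultrafilters among the $h(\gamma_{\sigma|S})$ and the $h(\rho^{-1}G')$ for $G'\in\Delta$; this is countable.

For $X\subseteq H$, the element $\rho(h^{-1}X)\wedge U=\bigvee_{p\in X}U^p$ depends only on $S$. So if $U\in G_\sigma$, then $h(\gamma_\sigma)=h(\gamma_{\sigma|S})$, and one of (i) and (ii) holds. Suppose $U\notin G_\sigma$. Then $U\notin G_{\sigma|S}$, and both images are non-principal. For any $X\in h(\gamma_\sigma)$, the element $\rho(h^{-1}X)\wedge\neg U$ is non-zero, and so lies in some $G'\in\Delta$. Then $h(\rho^{-1}G')$ is non-principal and contains $X$. Thus $h(\gamma_\sigma)\in\overline Y$. The last claim follows since $(\sigma|S')|S=\sigma|S$ for $S'\supseteq S$.
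\end{proof}

\begin{Defn}
Let $(d_i)_{i<\cc}$ be a family in a model $N$. For finite $F\subseteq\cc$, write $d_F=(d_i)_{i\in F}$, and consider the type over $N$ of an element generic for the family $(\gamma_\sigma)_{\sigma\in H^F}$ at $d_F$. A \emph{join} of the $d_i$ over $N$ is an element $z$ whose type over $N$ is the limit of these types as $F\to D$. We write $N[z]$ for the model so generated.
\end{Defn}

Note that $g_i(z)=d_i$, so that $\gen z$ contains every $d_i$.

\begin{Prop}\label{prop:join}
Let $z$ be a join of the $d_i$ over $N$, let $K$ be a submodel of $N$ containing the $d_i$, and let $x\in\gen{K,z}$. Then either
\begin{enumerate}[(a)]
\item there are a countable $S$ and elements $x_F\in K$, for finite $F\subseteq S$, such that a formula with parameters in $N$ holds of $x$ just when it holds of $D_S$-almost all $x_F$; or
\item $x$ is not bounded in $N$, and $\tp(x)$ is in the closure of a countable subset of $\T\cap H^*$.
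\end{enumerate}
\end{Prop}
\begin{proof}
Write $x=h(z,n)$ with $n\in K$. Choose $S$ and $Y$ as in Lemma~\ref{lem:support} for all the countably many functions $h(\text{--},q)$ at once. For $\sigma\in H^F$, let $h_F(\sigma,q)$ be the point $h(\gamma_\sigma,q)$ if this ultrafilter is principal, and undefined otherwise. By the lemma, $h_F(d_F,n)$ is defined just when $h_{F\cap S}(d_{F\cap S},n)$ is, and they are then equal. If they are defined for $D$-almost all $F$, then (a) holds with $x_F=h_F(d_F,n)$ where defined. Otherwise, for almost all $F$ and $\tp(d_F,n)$-almost all $(\sigma,q)$, the ultrafilter $h(\gamma_\sigma,q)$ is non-principal and lies in $\overline Y$. This gives (b).
\end{proof}

\subsection{Signatures}
Divide the ultrafilters of Theorem~\ref{thm:simon}, transported to $H$, into $2^\cc$ countably infinite blocks. List the $\alpha$th block without repetition as $w_\alpha$ and $(w_{\alpha,p})_{p\in H}$. Let $w_{\alpha,p}^q$ be the image of $w_{\alpha,p}$ under $p'\mapsto(q,p,p')$, and let $L_\alpha$ be the closure of $\{w_{\alpha,p}^q:p,q\in H\}$. The sets $L_\alpha$ are pairwise disjoint by Lemma~\ref{lem:weakP}. So after discarding at most $\cc$ blocks and renumbering, we may assume
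\[
w_\alpha\notin\T\quad\text{and}\quad L_\alpha\cap\T=\emptyset\qquad\text{for all }\alpha<2^\cc.
\]

\begin{Defn}
A \emph{tower} over a structure $A$ is a chain of models $(N_\alpha)_{\alpha\leqslant\delta}$, with $\delta\leqslant2^\cc$, which starts at $N_0(A)$, takes unions at limits, and has
\[
N_{\alpha+1}=N_\alpha[z_\alpha][r_\alpha][s_\alpha].
\]
Here $z_\alpha$ is a join of a family $(d_{\alpha,i})_{i<\cc}$ in $N_\alpha$; then $r_\alpha$ is generic for the constant family $w_\alpha$; and then $s_\alpha$ is generic for $w_{\alpha,z_\alpha}$. We call $y_\alpha=(r_\alpha,z_\alpha,s_\alpha)$ the $\alpha$th \emph{signature}.
\end{Defn}

Towers have three properties that we need. The first is immediate from the definitions.

\begin{Lemma}\label{lem:invariance}
For $n\in N_\alpha$, the type of $(y_\alpha,n)$ depends only on $\alpha$ and the types of the tuples $(d_{\alpha,F},n)$ for $F$ finite.
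\end{Lemma}

\begin{Prop}\label{prop:rigid}
Each $y_\alpha$ is the only realisation of its type in $N_\delta$.
\end{Prop}
\begin{proof}
Let $L$ be $\{w_\alpha\}$ or $L_\alpha$. We begin with two observations on an element $x$ with $\tp(x)\in L$, one for each kind of step in the tower.

(1) If $x$ lies in a join extension $N[z]$, then case (a) of Proposition~\ref{prop:join} holds, and almost all $x_F$ have types in $L$. Indeed, since $L\cap\T=\emptyset$, Lemma~\ref{lem:weakP} excludes case (b). By the same lemma, the only other possibility is that almost all $x_F$ lie in $H$. But then $\tp(x)$ is an image of $D_S$, and so is in $\T$.

(2) If $x=h(s,n)$ lies in $N[s]\setminus N$, where $s$ is generic for $\nu_d$, then $h(\nu_p,q)\in L$ for $\tp(d,n)$-almost all $(p,q)$. This follows from Lemmas~\ref{lem:generic} and~\ref{lem:weakP}.

We now show that $r_\alpha$ is the only realisation of $w_\alpha$. There is none in $N_0(A)$. By (1), a join adds no realisation to a model which has at most one. If a generic step adds a realisation $h(s,n)$, then by (2) we almost always have $h(\nu_p,q)=w_\alpha$. Incomparability forces $\nu_p=w_\alpha$, so this is the step adjoining $r_\alpha$. By Theorem~\ref{thm:endo}, $h(\text{--},q)$ is the identity almost everywhere, so the realisation is $r_\alpha$.

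Call $x$ a \emph{candidate} if $\tp(x)\in L_\alpha$ and $x=(r_\alpha,z',s')$ with $z'<r_\alpha$. The signature $y_\alpha$ is a candidate. By the last paragraph, so is every realisation of its type. So it suffices to show that there is no other candidate.

Suppose $h(r_\alpha,n)$ is a candidate in $N_\alpha[z_\alpha][r_\alpha]$. For almost all $q$, the first coordinate of $h(\text{--},q)$ is the identity $w_\alpha$-almost everywhere, so $h(w_\alpha,q)$ is isomorphic to $w_\alpha$. By (2), this weak P-point is almost always in $L_\alpha$, and so is one of the $w_{\alpha,p}^{q'}$. This contradicts incomparability. So there is no candidate before $s_\alpha$ is adjoined.

Consider a later step, starting from a model $N$ with no candidate other than $y_\alpha$. If it is a join, then by (1) any candidate $x$ has almost all $x_F$ candidates, and so equal to $y_\alpha$. Hence $x=y_\alpha$. Suppose it is a generic step, and that $x=h(s,n)\notin N$ is a candidate. The first two coordinates of $x$ are bounded in $N$. So by Lemma~\ref{lem:generic} and (2), almost every $h(\nu_p,q)$ lies in $L_\alpha$ and has principal first two coordinates, say $q'$ and $p'$. The only such member of $L_\alpha$ is $w_{\alpha,p'}^{q'}$. Incomparability now gives $\nu_p=w_{\alpha,p'}$. So this is the step adjoining $s_\alpha$, and $p'=p$. By Theorem~\ref{thm:endo}, the third coordinate of $h(\text{--},q)$ is the identity almost everywhere. Thus $x=(r_\alpha,z_\alpha,s_\alpha)$.
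\end{proof}

The third property is that the markers continue to detect finite subsets of $A$.

\begin{Prop}\label{prop:control}
In a tower over $A$, let $B\subseteq A$ be a substructure. Let $K_\alpha$ be generated by $B$, the markers and the $y_{\alpha'}$ for $\alpha'<\alpha$, and suppose that $d_{\alpha,i}\in K_\alpha$ for all $\alpha$ and $i$. Let $\theta$ be a formula with parameters in $N_0(A)$ whose set $\Phi$ of solutions in $B$ is finite. Then any element of $K_\delta$ which satisfies $\theta$ and belongs to every marker lies in $\Phi$.
\end{Prop}
\begin{proof}
Let $\theta_\beta(x)$ be the formula $\theta(x)\wedge x\in m_0\wedge x\in m_\beta$. We show by induction on $\alpha$ that each $x\in K_\alpha\setminus\Phi$ fails $\theta_\beta$ for all sufficiently large $\beta<\omega_1$. For $\alpha=0$ this follows from Proposition~\ref{prop:markers}(iii), and limit stages are trivial.

Let $x\in K_{\alpha+1}\setminus\Phi$. We may assume $x\in m_0$, so that $x$ is bounded in $N_\alpha$. Two applications of Lemma~\ref{lem:generic} give $x\in\gen{K_\alpha,z_\alpha}$. Case (a) of Proposition~\ref{prop:join} then gives countably many $x_F\in K_\alpha$. Since $\Phi$ is finite, ``$x\notin\Phi$'' is a formula, so almost all $x_F$ lie outside $\Phi$. By induction and countability, there is one $\beta_0<\omega_1$ such that all of these fail $\theta_\beta$ for every $\beta\geqslant\beta_0$. The same then holds of $x$.
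\end{proof}

\section{The main theorems}\label{sec:main}

\subsection{The lextensive case}
\begin{Prop}\label{prop:structures}
The category of structures and embeddings admits a fully faithful functor to the category of models.
\end{Prop}
\begin{proof}
Fix a listing of the markers, with repetitions, in length $\cc$. Let $N(A)=\gen{N_0(A),y}$ be the top of the tower of length $1$ over $A$ which joins this list. The markers have the same joint type in every $N_0(A)$. By Lemma~\ref{lem:invariance}, the type of $y$ is independent of $A$, and each embedding $A\to B$ extends uniquely to a map $N(A)\to N(B)$ preserving the markers and $y$. This defines a faithful functor.

Let $j\colon N(A)\to N(B)$ be any map. By Proposition~\ref{prop:rigid} it preserves $y$, and so it preserves the markers. So for $a\in A$, the element $j(a)$ belongs to every marker. It lies in the submodel generated by $y$ and some finite substructure $B_0\subseteq B$. Proposition~\ref{prop:control}, with $\theta$ the true formula, gives $j(a)\in B_0$. So $j$ restricts to an embedding $A\to B$, and it is induced by this embedding.
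\end{proof}

In both of the next two proofs, we represent an arrow $f$ of an orderable category by two formal elements: a \emph{key} $k_f$ and a \emph{node} $t_f$. We write $t_a$ for $t_{1_a}$. Order the objects and the keys arbitrarily, and put all keys before all nodes. Order the nodes lexicographically: by domain, then codomain, then the order of the hom-set. For $f\colon a\to b$, the assignment $t_g\mapsto t_{gf}$ on nodes with domain $b$ is then strictly increasing.

\begin{Thm}\label{thm:lext}
For a small category $\C$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\C$ is orderable;
\item there is a faithful functor $\C^\op\to\Lext$;
\item there is a fully faithful functor $\C^\op\to\Lext$.
\end{enumerate}
\end{Thm}
\begin{proof}
By Proposition~\ref{prop:necessary} we need only show that (i) implies (iii). By Lemma~\ref{lem:models} and Proposition~\ref{prop:structures}, it suffices to embed $\C^\op$ fully in the category of structures.

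By~\cite{VPH}, every set carries a binary relation whose only endomorphism is the identity. Fix such a relation $Q$ on the keys. For $a\in\C$, let $A_a$ consist of all the keys and the nodes with domain $a$. Put $k\cdot k=k$ for each key $k$, and leave the operation undefined otherwise. Let $R$ consist of the triples $(k,k',k')$ with $(k,k')\in Q$ and the triples $(t_f,k_g,t_{gf})$.

Each $f\colon a\to b$ gives a map $A_b\to A_a$ which fixes the keys and sends $t_g$ to $t_{gf}$. It is an embedding; in particular it reflects $R$, since $f$ is epimorphic. Conversely, an embedding $A_b\to A_a$ sends keys to keys and nodes to nodes. It preserves $Q$, and so fixes the keys. It sends $t_b$ to some $t_f$, and preservation of $R$ shows that $f$ has codomain $b$ and that each $t_g$ goes to $t_{gf}$.
\end{proof}

\begin{Cor}
A monoid is isomorphic to the endomorphism monoid of a lextensive endofunctor of $\Set$ just when it has a linear order strictly preserved by left multiplication. The automorphism groups of such endofunctors are exactly the left-orderable groups.
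\end{Cor}

\subsection{The countable case}
\begin{Thm}\label{thm:countable}
Let $\C$ have finite hom-sets. Then $\C$ is equivalent to a full subcategory of $\uf_\omega$ if and only if it is orderable and, up to isomorphism, it has at most $2^\cc$ objects, each with arrows to at most $\cc$ objects.
\end{Thm}
\begin{proof}
Necessity follows from Proposition~\ref{prop:necessary} and counting. For sufficiency we may assume $\C$ is skeletal, and replace $\omega$ by $H$. Let $A$ consist of all the keys and nodes of $\C$, with $R$ empty. Put $t_f\cdot k_g=t_{gf}$ when $gf$ exists, and leave the operation undefined otherwise. This is a structure because the hom-sets are finite. Let $A_a$ be the substructure consisting of all keys and the nodes with domain $a$. Each $f\colon a\to b$ gives an embedding $A_b\to A_a$ fixing the keys and sending $t_g$ to $t_{gf}$.

There may be infinite chains of arrows in $\C$, so we cannot recurse on its objects directly. Instead we group them by a least-witness device, as in~\cite{HT}. List the objects as $(c_\alpha)_{\alpha<\delta}$ with $\delta\leqslant2^\cc$, and let $\mu(b)$ be the least $\alpha$ such that there is an arrow $c_\alpha\to b$. If there is an arrow $a\to b$, then $\mu(b)\leqslant\mu(a)$. Build a tower of length $\delta$ over $A$ in which $(d_{\alpha,i})_{i<\cc}$ lists, possibly with repetitions:
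\begin{itemize}
\item all the markers;
\item the keys $k_g$ such that $c_\alpha$ has an arrow to the domain of $g$;
\item the signatures $y_{\mu(b)}$ such that $c_\alpha$ has an arrow to $b$ and $\mu(b)<\alpha$.
\end{itemize}
By hypothesis there are at most $\cc$ of these. For each $f\colon a\to b$, the submodel $\gen{y_{\mu(a)}}$ now contains the markers, $k_f$ and $y_{\mu(b)}$. Define
\[
x_a=(y_{\mu(a)},t_a),\qquad u_a=\tp(x_a).
\]

For $f\colon a\to b$, the elements $t_b$ and $t_f$ have the same type over the keys and markers, by functoriality of $N_0$. By induction using Lemma~\ref{lem:invariance}, they have the same type over the keys, markers and all signatures. So $(y_{\mu(b)},t_f)$ realises $u_b$, and it lies in $\gen{x_a}$ because $t_f=t_a\cdot k_f$. This gives a map $j_f\colon\gen{x_b}\to\gen{x_a}$ which fixes $y_{\mu(b)}$ and sends $t_b$ to $t_f$. For $g\colon b\to c$, the map $j_f$ fixes $y_{\mu(c)}$ and $k_g$, and so sends $t_g=t_b\cdot k_g$ to $t_{gf}$. Thus $j_fj_g=j_{gf}$. By Lemma~\ref{lem:models}, we have a functor $a\mapsto u_a$ from $\C$ to $\uf_H$. It is faithful since the nodes are distinct.

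For fullness, let $(y',t')\in\gen{x_a}$ realise $u_b$. By Proposition~\ref{prop:rigid} we have $y'=y_{\mu(b)}$. So $t'$ has the same type as $t_b$ over the markers and $k_{1_b}$. In particular, $t'$ belongs to every marker and satisfies the formula $\theta(x)$ saying that $x\cdot k_{1_b}$ is defined. The solutions of $\theta$ in $A_a$ are the finitely many $t_f$ with $f\colon a\to b$. By Proposition~\ref{prop:control} with $B=A_a$, the element $t'$ is one of them.
\end{proof}

\subsection{The general case}
To remove the restrictions of size, we show that $\uf$ contains ultrapowers of its small full subcategories. We need labels on a larger set, which we construct by the method of Kunen~\cite{Kunen}. Condition (ii) below is a weak form of goodness; its use to avoid limits of small sets follows an idea of Baker and Kunen~\cite{BK}. For distinct $\eta,\eta'\in2^\kappa$, write $\partial(\eta,\eta')$ for the first place where they differ.

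\begin{Lemma}\label{lem:labels}
Let $\kappa$ be infinite, $\lambda=2^\kappa$ and $|I|\leqslant\kappa$. There are ultrafilters $(W_i)_{i\in I}$ on $\lambda$ such that, for each $i$:
\begin{enumerate}[(i)]
\item for any $h\colon\lambda\to\lambda$, some set belongs to every $W_j$ with $j\neq i$, but not to $h(W_i)$;
\item for any $(U_\xi)_{\xi<\kappa}$ in $W_i$, there is $(V_\eta)_{\eta\in2^\kappa}$ in $W_i$ with $V_\eta\cap V_{\eta'}\subseteq U_{\partial(\eta,\eta')}$ whenever $\eta\neq\eta'$.
\end{enumerate}
\end{Lemma}
\begin{proof}
By~\cite{EK}, there is a set of $2^\lambda$ functions $\lambda\to\lambda$ which is independent: every \emph{box}, obtained by prescribing the values of finitely many of them, is non-empty. We enlarge filters $\mathcal F_i$, initially trivial, in $2^\lambda$ steps, discarding finitely many of the functions at each step. We maintain the condition that every box in the remaining functions meets every member of each $\mathcal F_i$. This condition is preserved at limits. There are three kinds of task.

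First, given $i$ and $X\subseteq\lambda$, we put $X$ or its complement in $\mathcal F_i$. If adding $X$ would violate the condition, then some box meets some member of $\mathcal F_i$ only outside $X$. In that case, add this box and discard the functions defining it.

Second, given $i$ and $h$, take a remaining function $g$ and put $X=g^{-1}\{0\}$. Decide $h^{-1}X$ in $\mathcal F_i$ as above. Then decide $X$ the opposite way in every $\mathcal F_j$ with $j\neq i$, and discard $g$. This ensures (i).

Third, given $i$ and a family $(U_\xi)$ already in $\mathcal F_i$, take a remaining $g$, and regard its values as the finite subsets of $2^\kappa$. Let $V_\eta$ be the set of $x$ such that $\eta\in g(x)$ and $x\in U_{\partial(\zeta,\zeta')}$ for all distinct $\zeta,\zeta'\in g(x)$. For finite $\sigma\subseteq2^\kappa$, the set $\bigcap_{\eta\in\sigma}V_\eta$ contains the intersection of $g^{-1}\{\sigma\}$ with a member of $\mathcal F_i$. So we may add all the $V_\eta$ to $\mathcal F_i$ and discard $g$.

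There are $2^\lambda$ tasks, and we schedule each cofinally often. As the cofinality of $2^\lambda$ exceeds $\kappa$, the resulting ultrafilters satisfy (ii).
\end{proof}

For an ultrafilter $\mathcal D$ on $I$, let $(\uf_X)^{\mathcal D}$ be the category whose objects are families $\nu=(\nu_i)_{i\in I}$ in $\beta X$, and whose hom-sets are the ultraproducts $\prod_{\mathcal D}\uf(\nu_i,\nu'_i)$.

\begin{Prop}\label{prop:ultrapower}
There is a fully faithful functor $(\uf_X)^{\mathcal D}\to\uf$.
\end{Prop}
\begin{proof}
Take an infinite $\kappa\geqslant|I|,|X|$ and apply Lemma~\ref{lem:labels}. Send $\nu$ to
\[
\hat\nu=\lim_{i\to\mathcal D}\ \lim_{x\to\nu_i}\ \lim_{y\to W_i}(i,x,y)\ \in\ \beta(I\times X\times\lambda),
\]
and an arrow $(f_i)$ to $(i,x,y)\mapsto(i,f_i(x),y)$. This is a faithful functor. For fullness, let $h(\hat\nu)=\hat\nu'$. Write $\pi_{i,x}$ for the image of $W_i$ under $h(i,x,\text{--})$, so that $\hat\nu'$ is the limit of the $\pi_{i,x}$. Call $U\subseteq I\times X\times\lambda$ \emph{thick} if each column $\{y:(j,x',y)\in U\}$ belongs to $W_j$. Every thick set belongs to $\hat\nu'$.

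We claim that almost every $\pi_{i,x}$ contains all thick sets. If not, list those which do not as $(\pi_\xi)_{\xi<\kappa}$, allowing repetitions, and choose thick sets $U_\xi\notin\pi_\xi$. Applying Lemma~\ref{lem:labels}(ii) in each column gives thick sets $V_\eta$ with $V_\eta\cap V_{\eta'}\subseteq U_{\partial(\eta,\eta')}$. Define $\eta\in2^\kappa$ recursively. Given $\eta|\xi$, all $\eta'$ extending it with $V_{\eta'}\in\pi_\xi$ have the same value at $\xi$; let $\eta(\xi)$ differ from this value. Then $V_\eta$ belongs to no $\pi_\xi$, and so not to $\hat\nu'$. This is a contradiction.

Fix $(i,x)$ such that $\pi_{i,x}$ contains all thick sets, and write $h(i,x,\text{--})=(h_1,h_2,h_3)$. Choose $U$ as in Lemma~\ref{lem:labels}(i) for $h_3$. The set $\{(j,x',y):j=i\text{ or }y\in U\}$ is thick, so $h_1=i$ almost everywhere for $W_i$. For each $V\in W_i$, the set $\{(j,x',y):j\neq i\text{ or }y\in V\}$ is thick. So $h_3(W_i)=W_i$, and $h_3$ is the identity almost everywhere. It follows that $\{(j,x',y):j\neq i\text{ or }h_2(y)\neq x'\}$ does not belong to $\pi_{i,x}$, and so is not thick. This means that $h_2$ is almost everywhere a constant $f_i(x)$.

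So $h$ agrees almost everywhere with $(i,x,y)\mapsto(i,f_i(x),y)$. Finally, $f_i(\nu_i)=\nu'_i$ for almost all $i$. Otherwise, choosing a separating subset of $X$ for each $i$ would separate $h(\hat\nu)$ from $\hat\nu'$.
\end{proof}

\begin{Thm}\label{thm:main}
Let $\C$ be a small category.
\begin{enumerate}[(i)]
\item $\C$ admits a faithful functor to $\uf$ if and only if it is orderable and all its endomorphisms are identities.
\item If $\C$ has finite hom-sets, then it is equivalent to a full subcategory of $\uf$ if and only if it is orderable.
\end{enumerate}
\end{Thm}
\begin{proof}
Necessity follows from Theorem~\ref{thm:endo} and Proposition~\ref{prop:necessary}. For sufficiency, assume $\C$ is skeletal. Let $I$ be the set of finite subcategories of $\C$ in case (i), and of finite full subcategories in case (ii). Each finite set of arrows lies in a member of $I$. In case (i), this is because a composable string of non-identity arrows cannot visit an object twice.

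Choose an ultrafilter $\mathcal D$ on $I$ such that each arrow lies in almost every $\mathcal Q\in I$. By Theorem~\ref{thm:countable}, each $\mathcal Q$ has a fully faithful functor to $\uf_\omega$. Together these give a functor $\C\to(\uf_\omega)^{\mathcal D}$, whose action on hom-sets is isomorphic to the diagonal $\C(a,b)\to\prod_{\mathcal D}\mathcal Q(a,b)$. This is injective, and in case (ii) it is bijective. Now apply Proposition~\ref{prop:ultrapower}.
\end{proof}

\subsection{Relation to infinite hom-sets}
We finish by showing that the two parts of Theorem~\ref{thm:main} cannot be merged. Let $\mathcal S$ have objects $a,b,c$ and non-identity arrows $f_0,f_1\colon a\to b$, together with $g_n\colon b\to c$ and $h_n\colon a\to c$ for $n<\omega$, where $g_nf_i=h_{n+i}$. Ordering arrows by their indices shows that $\mathcal S$ is orderable, and it has only identity endomorphisms.

\begin{Prop}\label{prop:counter}
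There is no fully faithful functor $\mathcal S\to\uf$.
\end{Prop}
\begin{proof}
Suppose a faithful functor sends $a,b,c$ to $u,v,w$, and choose functions representing $f_0$, $f_1$ and the $g_n$. Let $\ell(x)$ be the least $n$ such that $g_nf_1(x)\neq g_{n+1}f_0(x)$, or such that $g_nf_0(x)=g_kf_0(x)$ for some $k<n$. Put $\ell(x)=\infty$ if there is no such $n$. For each $n$ we have $\ell>n$ almost everywhere for $u$.

If $\ell=\infty$ almost everywhere, then the image of $v$ under $y\mapsto(g_n(y))_n$ is invariant under the shift. Theorem~\ref{thm:endo} then gives $g_0=g_1$ in $\uf$, which is false. So $\ell$ is finite almost everywhere.

For $V\in w$, let $n_V(y)$ be the least $n$ with $g_n(y)\notin V$, or $\infty$ if there is none. It is positive $v$-almost everywhere. If $0<n_Vf_0(x)<\ell(x)$, then $n_Vf_1(x)=n_Vf_0(x)-1$. This cannot hold almost everywhere, since $f_0(u)=f_1(u)$ and the two sides would have different parities. So almost everywhere we have $g_nf_0(x)\in V$ for all $n<\ell(x)$. Hence $x\mapsto g_{\ell(x)-1}f_0(x)$ is an arrow $u\to w$. By the definition of $\ell$, it differs from every $h_k$. So the functor is not full.
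\end{proof}

Thus $\mathcal S^\op$ is a full subcategory of the lextensive endofunctors of $\Set$, but not of the ultrapowers. The two classifications differ only when some hom-set is infinite, since a single generator must then code an infinite family of arrows, and the code may extend beyond the intended family. We have not determined exactly which categories with infinite hom-sets are full subcategories of $\uf$, and leave this as an open problem.

\end{document}
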